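# An elementary proof of the Liu–Papadopoulos theorem via two pants decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Papadopoulos proved that the length-spectrum, quasiconformal and bi-Lipschitz Teichmüller spaces of a hyperbolic surface coincide when the surface has a pants decomposition with lengths bounded above and below. We give a short proof based on the collar lemma. We choose a second bounded pants decomposition crossing the first. Together they cut the two surfaces being compared into matching convex polygons, which we map to each other radially. Cusps and boundary components are allowed.

## 1. Introduction

Let $S$ be a connected oriented surface decomposed into finitely or countably many pairs of pants, at least two. Each hole of a pair of pants is a puncture or a circle. The circles are the *cuffs*, and they include the components of $\partial S$.

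As in [LP], a *hyperbolic structure* on $S$ is a complete hyperbolic metric, with geodesic boundary and with cusps at the punctures, in which this decomposition can be made geodesic. Homotopies preserve punctures and preserve boundary components setwise. We write $\ell_X(\gamma)$ for the length of the $X$-geodesic homotopic to $\gamma$.

A structure $X$ satisfies *Shiga's condition* if, for some $M\ge 1$,
$$1/M\le \ell_X(C)\le M\qquad\text{for every cuff } C. \tag{1}$$
The space $\mathcal T_{ls}(X)$ consists of the structures $Y$ such that, for some $K\ge1$,
$$\ell_X(\gamma)/K\le \ell_Y(\gamma)\le K\,\ell_X(\gamma) \tag{2}$$
for all simple closed geodesics $\gamma$, including boundary components. The spaces $\mathcal T_{qc}(X)$ and $\mathcal T_{bL}(X)$ consist of those $Y$ for which the identity $X\to Y$ is homotopic to a quasiconformal, respectively bi-Lipschitz, homeomorphism. Structures are taken up to isometries homotopic to the identity.

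**Theorem.** *If (1) and (2) hold, the identity $X\to Y$ is homotopic to a $B$-bi-Lipschitz homeomorphism, where $B=B(M,K)$ does not depend on $S$.*

This gives the main theorem of Liu and Papadopoulos.

**Corollary** ([LP, Theorem 4.14]). *If $X$ satisfies Shiga's condition, then*
$$\mathcal T_{ls}(X)=\mathcal T_{qc}(X)=\mathcal T_{bL}(X).$$

*Proof.* Bi-Lipschitz maps are quasiconformal. By Wolpert's inequality [W], applied to the doubles if there is boundary, a $K$-quasiconformal map changes geodesic lengths by a factor of at most $K$. So $\mathcal T_{bL}\subset\mathcal T_{qc}\subset\mathcal T_{ls}$ for every $X$. The Theorem gives $\mathcal T_{ls}\subset\mathcal T_{bL}$. ∎

If one prefers to define the conformal structure by attaching funnels to the boundary, nothing changes. A bi-Lipschitz map $F$ extends over a funnel by $(r,\theta)\mapsto(r,F(\theta))$.

### Previous proofs

Shiga [Sh] showed that under (1) the length-spectrum and Teichmüller metrics define the same topology on $\mathcal T_{qc}$. The proof of the Corollary in [LP] applies the Liu–Sun–Wei comparison of these metrics [LSW] to two overlapping families of subsurfaces, and controls twisting by conformal moduli.

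The most direct later route that I know uses Fenchel–Nielsen coordinates and has four parts.

1. Bound the change in the twist parameters by means of the length spectrum. This was done by Alessandrini, Liu, Papadopoulos and Su [ALPS1, ALPS2], and by direct trigonometry by Šarić [Ša, Theorem 2.1, Step I].
2. Change the cuff lengths using Bishop's quasiconformal maps between pairs of pants [Bi].
3. Realize the remaining twists quasiconformally. Parts 2 and 3 are carried out in [ALPSS].
4. Pass from quasiconformal to bi-Lipschitz maps by the Douady–Earle extension ([DE]; see [T, p. 268]). This step is also needed in [LP].

The paper [ALPS1] further shows that the length-spectrum and Teichmüller metrics are locally bi-Lipschitz equivalent, and Kinjo [K] treats more general surfaces. Those refinements are not claimed here.

### What is new

The contribution is the proof, which uses none of these four parts and no result of [LP]. It constructs the bi-Lipschitz map directly.

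The new ingredient is Lemma 1. The usual curves dual to the cuffs can cross one another in triples, so the pattern formed by their geodesics depends on the metric. We replace them by *disjoint* curves of bounded length. The pattern is then the same in $X$ and $Y$, and no twist remains to be measured or corrected. Cutting along such a pattern and coning off the pieces is the idea of the classical Alexander method [FM, §2.3].

The proof of the Theorem uses three textbook facts, and only on surfaces of finite type.

**(A) Collar lemma** [Bu, Theorems 4.1.1 and 4.4.6]. For each $L$ there is $w(L)>0$ with the following property. Given disjoint simple closed geodesics of length at most $L$, possibly including boundary components, any two distinct lifts to the universal cover are at least $w(L)$ apart. Moreover, no simple closed geodesic enters a cusp region bounded by a horocycle of length $2$.

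**(B) Simultaneous isotopy** [FM, Lemma 2.9]. Take two multicurves with no common isotopy class. Any two realizations of their union with the curves pairwise in minimal position are ambient isotopic. In particular this applies to the geodesic realizations in two hyperbolic structures.

**(C) Dehn twists** [FM, Proposition 3.2]. The Dehn twist $T_D$ about $D$ satisfies $i(T_D(C),C)=i(C,D)^2$, where $i$ is the geometric intersection number.

## 2. A second pants decomposition

In this section and the next, $S$ has finite type. Let $\mathcal P$ be the set of interior cuffs.

**Lemma 1.** *If $X$ satisfies (1), there is a pants decomposition whose set $\mathcal Q$ of interior curves has two properties. Its curves have $X$-length at most a constant $L_1(M)$. Every curve of either family $\mathcal P$, $\mathcal Q$ crosses a curve of the other.*

*Proof.* We first recall the standard dual curves (compare [ALPS1, Lemma 3.1]). In a pair of pants, any two boundary geodesics, possibly equal, are joined by a simple arc perpendicular to both. Its length depends continuously on the boundary lengths, so it is bounded in terms of $M$.

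Let $C\in\mathcal P$. If the same pair of pants lies on both sides of $C$, close up the perpendicular between the two sides by an arc of $C$. Otherwise take the perpendicular from $C$ to itself on each side. Join their ends by two disjoint arcs across a thin annulus about $C$, each winding at most twice. In both cases we get a simple closed curve $D_C$, lying in the pants adjacent to $C$ and missing all other cuffs, with
$$i(C,D_C)\in\{1,2\},\qquad \ell_X(D_C)\le L_0=L_0(M).$$

Each cuff shares a pair of pants with at most four others. So we can colour $\mathcal P$ with colours $1,\dots,5$ in such a way that distinct cuffs of one colour share no pair of pants. The curves $D_C$ of a given colour $k$ are then disjoint. Let $\phi_k$ be the product of the Dehn twists about them, and put
$$\phi=\phi_5\phi_4\phi_3\phi_2\phi_1,\qquad \mathcal Q=\phi(\mathcal P).$$

By (A), a closed geodesic $\gamma$ crosses the geodesics $D_C$ of colour $k$ at most $\ell_X(\gamma)/w(L_0)$ times. Twisting adds length at most $L_0$ at each crossing. Hence the curves of $\mathcal Q$ have length at most
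$$L_1=M\bigl(1+L_0/w(L_0)\bigr)^5.$$

If $C$ has colour $k$, then every $\phi_j$ with $j\ne k$ fixes $C$. By (C),
$$i(\phi(C),C)=i(\phi_k(C),C)=i(C,D_C)^2>0.\qquad ∎$$

## 3. The tiles

Fix $L\ge1$. Give $S$ any hyperbolic structure in which the curves of $\mathcal P\cup\mathcal Q$ have length at most $L$ and the boundary components have length in $[1/L,L]$. Put $w=w(L)$. We write $a\asymp1$ if $a$ lies between two positive constants depending only on $L$.

The geodesics of $\mathcal P\cup\mathcal Q$ form a graph $G$ whose vertices are their crossing points. We call their lifts to the universal cover *lines*. An edge of $G$ lifts to a segment joining two distinct lines of the same family, so by (A),
$$\text{every edge has length in }[w,L]. \tag{3}$$

Cut $S$ along $G$ and call the pieces *tiles*. Push a polygonal boundary circuit of a tile slightly into the tile. This gives a simple loop disjoint from $\mathcal P$ and $\mathcal Q$. The loop must be trivial or peripheral: otherwise it would be parallel to a curve of $\mathcal P$, and so would cross $\mathcal Q$. The disc, punctured disc or boundary annulus that it cuts off contains no curve of $\mathcal P\cup\mathcal Q$, and therefore misses $G$.

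Thus each tile has exactly one polygonal boundary circuit, its *rim*, and is of one of the following three types.

| Tile | $g(u)$ | Range of $u$ |
|---|---|---|
| disc | $\sinh u$ | $[0,1]$ |
| annulus containing a component of $\partial S$ | $\cosh u$ | $[0,1]$ |
| once-punctured disc | $e^u$ | $(-\infty,1]$ |

If the rim has length $p$, the *model* of the tile is the surface with metric
$$du^2+g(u)^2\,ds^2,\qquad s\in\mathbb R/p\mathbb Z,$$
with $g$ and the range of $u$ as in the table. For a disc, the circle $u=0$ is collapsed to a point.

**Lemma 2.** *There is a homeomorphism $\Phi$ from the model onto the tile, bi-Lipschitz with a constant depending only on $L$, such that $s\mapsto\Phi(1,s)$ parametrizes the rim by arc length.*

*Proof.* **Coordinates.** We write the metric of the tile as $dr^2+g(r)^2d\theta^2$, with $\theta\in\mathbb R/\tau\mathbb Z$ and $\tau\ge 1/L$. We do this so that, in the universal cover, every line lies in $\{r\ge\rho\}$ for some $\rho=\rho(L)>0$.

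For an annulus, let $r$ be the distance to the boundary geodesic and $\tau$ the length of that geodesic. For a punctured disc, let $r$ be the signed distance to the horocycle of length $\tau=1$, negative towards the cusp. By (A), the lines satisfy $r\ge w$ and $r\ge\log2$ respectively.

For a disc, choose a corner $v$, with angle $\alpha$. A side issuing from $v$ has length at most $L$ and ends at distance at least $w$ from the other line through $v$. Hence $\sinh L\,\sin\alpha\ge\sinh w$, which bounds $\alpha$ below. By (A), the boundary of the surface and all lines not through $v$ are at distance at least $w$ from $v$. So the point at distance $w/2$ from $v$ along the bisector lies in the tile, at a definite distance from all lines. Use polar coordinates about this point, with $\tau=2\pi$.

**The rim.** A lifted tile is an intersection of half-planes, so it is convex. Each radial ray therefore leaves it exactly once. Parametrize the rim by arc length as $(r,\theta)=(R(s),\Theta(s))$, with $\Theta$ increasing. We claim that
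$$|R'|\le1,\qquad R\asymp1,\qquad \Theta'\asymp1. \tag{4}$$

The first bound is clear. The tile lies in one pair of pants of each decomposition, and its sides are non-overlapping arcs of their boundaries. So $p\le6L$. Since the rim goes once around,
$$\tau\, g(\min R)\le p\le 6L .$$
This bounds $\min R$ above. As $\rho\le R\le\min R+p$, we get $R\asymp1$.

Along a unit-speed geodesic, $g(r)^2\theta'$ is constant (Clairaut's relation). Evaluate it on the line carrying a side, at the point where $r$ takes its least value $r_0$. There $r'=0$, so $g(r_0)\theta'=1$. On that side we therefore have
$$\Theta'=g(r_0)/g(R)^2,\qquad \rho\le r_0\le R.$$
This proves (4).

**The map.** Define
$$\Phi(u,s)=(uR(s),\Theta(s))\qquad (0\le u\le 1).$$
For a punctured disc, also put $\Phi(u,s)=(u,\Theta(s))$ for $u\le0$. This is a piecewise smooth homeomorphism onto the tile. In the orthonormal coframes $(du,\,g(u)\,ds)$ and $(dr,\,g(r)\,d\theta)$, its differential is
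$$\begin{pmatrix}R& \dfrac{u}{g(u)}\,R'\\[2mm] 0&\dfrac{g(uR)}{g(u)}\,\Theta'\end{pmatrix}\ \ \text{for } u>0,\qquad\quad \begin{pmatrix}1&0\\0&\Theta'\end{pmatrix}\ \ \text{for } u<0. \tag{5}$$
For $0<u\le1$ and each of the three functions $g$, we have $u\le g(u)$ and $g(uR)/g(u)\asymp1$. By (4), the diagonal entries are $\asymp1$ and the off-diagonal entry has absolute value at most $1$. So the differential and its inverse are bounded in terms of $L$. ∎

## 4. Proof of the Theorem

**Finite type.** Take $\mathcal Q$ from Lemma 1 and put $L=K\max(M,L_1)$. By (1) and (2), Section 3 applies to both $X$ and $Y$. By (B), after changing $Y$ by an isotopy, the two structures have the same geodesic graph $G$, and hence the same tiles.

Define $F:X\to Y$ on $G$ by fixing the vertices and mapping each edge to itself at constant speed. By (3), the speeds lie in $[w/L,L/w]$.

For a given tile, let $\Phi_X$ and $\Phi_Y$ be the maps of Lemma 2. In the arc-length parameters, $F$ acts on the rim by a piecewise linear homeomorphism $s\mapsto\sigma(s)$ with slopes in $[w/L,L/w]$. The two models have the same $g$, so $(u,s)\mapsto(u,\sigma(s))$ is $(L/w)$-bi-Lipschitz between them. Extend $F$ over the tile by
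$$F=\Phi_Y\circ(\mathrm{id}\times\sigma)\circ\Phi_X^{-1}.$$

These maps agree along $G$. They form a homeomorphism that changes lengths of paths by a factor of at most $B=B(M,K)$, so $F$ is $B$-bi-Lipschitz. Every loop in $S$ can be pushed into $G$, and $F|_G$ is homotopic to the identity relative to the vertices. Hence $F$ induces the identity on $\pi_1S$. It therefore has a $\pi_1S$-equivariant lift to the universal covers.

**Infinite type.** Exhaust $S$ by connected finite unions of pants $S_1\subset S_2\subset\cdots$, each containing at least two pairs. Their geodesic realizations $X_n\subset X$ and $Y_n\subset Y$ satisfy (1) and (2) with the same constants. The universal covers of $X_n$ and $Y_n$ form increasing sequences of convex subsets of $\mathbb H^2$ that exhaust $\widetilde X$ and $\widetilde Y$. The finite case gives $\pi_1S_n$-equivariant $B$-bi-Lipschitz homeomorphisms
$$\widetilde F_n:\widetilde X_n\to\widetilde Y_n .$$

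Fix $x\in\widetilde X_1$ and two non-commuting hyperbolic elements of $\pi_1S_1$. Both elements move $\widetilde F_n(x)$ by an amount bounded independently of $n$. So these points stay within bounded distance of two axes with no common endpoint, and hence in a compact set. The Arzelà–Ascoli theorem, applied to the maps $\widetilde F_n$ and their inverses, gives a $\pi_1S$-equivariant $B$-bi-Lipschitz homeomorphism $\widetilde F:\widetilde X\to\widetilde Y$. It descends to a $B$-bi-Lipschitz homeomorphism $F:X\to Y$.

**The homotopy.** In both cases, join the equivariant lift of $F$ to the equivariant lift of the identity along geodesics of $\widetilde Y$. This homotopy descends to $S$. It preserves boundary components and punctures, because boundary lines and horoballs are convex. ∎

## 5. Supplement: the three metrics

The proof of the main theorem is complete. The same map $F$ also yields the companion results of [LP]. For these we use one more standard fact: the lengths of simple closed geodesics determine the points and the topology of a finite-type Teichmüller space (see [FM, §10.7], and [Lu] for cusps and boundary).

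**Proposition.** *For fixed $M$, one can take $B(M,K)\to1$ as $K\to1$.*

*Proof.* The exhaustion argument preserves $B$, so it suffices to treat finite type. Assume $K\le2$, so that $L$ and $w$ can be fixed. For each disc tile, use the same corner in $X$ and in $Y$ to choose the centre.

Suppose the claim fails. Then there are $\eta>0$, pairs $X_n,Y_n$ with $K_n\to1$, and tiles $T_n$ on which $F$ is not $(1+\eta)$-bi-Lipschitz. The closed geodesics carrying the sides of $T_n$ all meet one pair of pants, and each crosses $\mathcal P$ at most $L/w$ times. So they lie, together with $T_n$, in a connected union $W_n$ of boundedly many pants.

There are finitely many gluing patterns for $W_n$, and the cuff lengths and gluing isometries range over compact sets. After passing to a subsequence, we can therefore identify all $W_n$ with one surface $W$ so that $X_n|_W$ converges in its Teichmüller space. Since $K_n\to1$, the structures $Y_n|_W$ have the same limit.

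Only finitely many curves on $W$ have length at most $L$ in some $X_n$. After a further subsequence, the curves carrying the sides, the tile and its chosen corner are combinatorially independent of $n$. Axes depend continuously on the holonomy. So the tile has the same limit in $X_n$ and in $Y_n$, with the same sides and the same coordinate $r$. Hence the slopes of $\sigma$ tend to $1$, and the matrices (5) for $X_n$ and $Y_n$ have the same uniform limit at corresponding points. Thus $dF$ tends uniformly to an isometry on $T_n$, a contradiction. ∎

Let $d_{ls}$, $d_{qc}$ and $d_{bL}$ be half the logarithms of the optimal length-spectrum, quasiconformal and bi-Lipschitz constants. Then $d_{ls}\le d_{qc}\le2d_{bL}$.

Suppose $X$ satisfies (1). All points of a $d_{ls}$-bounded set then satisfy (1) with a common constant. So the Theorem and the Proposition show that the three metrics have the same bounded sets, the same convergent sequences and the same Cauchy sequences. Since $d_{qc}$ is classically complete, all three are complete. This recovers [LP, Theorems 4.10, 4.15 and 4.16]. Applying the Theorem to pullbacks of $X$ shows that the three corresponding mapping class groups also coincide.
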